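\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{bem}{Remark}

\providecommand{\N}{\mathbb{N}}
\providecommand{\R}{\mathbb{R}}
\providecommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The symmetric Navier problem for Willmore curves]{The symmetric Navier problem for Willmore curves in $\R^2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of Mandel's classification of planar Willmore curves with prescribed end points and equal prescribed end curvatures. The statement is corrected at the bifurcation values.
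\end{abstract}

\maketitle

\section{Introduction}

A smooth regular curve $\gamma:[0,1]\to\R^2$ with signed curvature $\kappa_\gamma$ is called a Willmore curve, in symbols $W'(\gamma)=0$, if it is a critical point of the bending energy
$$
  W(\gamma):=\frac12\int_\gamma\kappa_\gamma^2 .
$$
Given points $A\neq B$ in $\R^2$ and $\kappa\in\R$, the symmetric Navier problem reads
\begin{equation}\label{Navier}
  W'(\gamma)=0,\qquad \gamma(0)=A,\;\gamma(1)=B,\qquad \kappa_\gamma(0)=\kappa_\gamma(1)=\kappa .
\end{equation}
We identify curves that differ by an orientation-preserving reparametrization. Deckelnick and Grunau \cite{DG1} found the solutions of \eqref{Navier} that are symmetric graphs, and they studied their stability in \cite{DG2}. Mandel \cite[Theorem~1]{Man} then counted all solutions, identified those of least energy and determined their symmetries. The purpose of this note is a simpler proof of his theorem. To state it we recall his terminology.

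\begin{defn}\label{Def symmetry}
A curve with arc-length parametrization $\hat\gamma:[0,L]\to\R^2$ is \emph{axially symmetric} if $\hat\gamma(s)+P\hat\gamma(L-s)$ is independent of $s$ for some $P\in O(2)$ with $\det P=-1$. It is \emph{pointwise symmetric} if $\hat\gamma(s)+\hat\gamma(L-s)$ is independent of $s$.
\end{defn}

Let $\cn$ be the Jacobi elliptic cosine of modulus $1/\sqrt2$ and let $T$ be its period. As we recall in section~\ref{sec prelim}, a non-straight Willmore curve has, in terms of arc length, the curvature
\begin{equation}\label{kappa ab}
  \kappa_{a,b}(s)=\sqrt2\,a\cn(as+b)\qquad(0\le s\le L)
\end{equation}
for unique $a>0$ and $b\in[-T/2,T/2)$. We use the convention $\sign(0)=1$.

\begin{defn}\label{Def type}
Let $\tilde b\in[-T/2,T/2)$ be congruent to $b+aL$ modulo $T$. The \emph{type} of the curve is $(\sigma_1,\sigma_2,j):=(\sign(b),\sign(\tilde b),\lfloor aL/T\rfloor)$.
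\end{defn}

Throughout we write
$$
  d:=\|B-A\|,\qquad \mu:=|\kappa|d,\qquad \sigma:=\sign(\kappa).
$$
The solutions of \eqref{Navier} are sorted by type into classes $\F_0,\F_1,\ldots$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & $\kappa\neq0$ & $\kappa=0$\\ \hline
$\F_0$ & $(-\sigma,\sigma,0)$ & the segment, $(\pm1,\mp1,0)$\\
$\F_k,\ k\ge1$ & $(\sigma,-\sigma,k-1),\ (-\sigma,\sigma,k),\ (\pm1,\pm1,k)$ & $(\pm1,\mp1,k),\ (\pm1,\pm1,k)$
\end{tabular}
\end{center}
Their sizes depend on the constants
$$
  C:=\int_0^1\frac{4t^2}{\sqrt{1-t^4}}\,dt,\qquad
  M_k:=\max_{z\in[0,1]}2z\Big(kC+2\int_z^1\frac{t^2}{\sqrt{1-t^4}}\,dt\Big).
$$

\begin{thm}\label{Thm}
Let $A\neq B$ and $\kappa\in\R$. Each solution of \eqref{Navier} lies in exactly one class $\F_k$, we have $0<M_0<2C<M_1<4C<\ldots$, and the following holds.
\begin{itemize}
\item[(i)] The class $\F_0$ contains exactly three, two, one or no solutions according as
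$$
  \mu=0,\qquad 0<\mu<M_0,\qquad \mu=M_0,\qquad \mu>M_0 .
$$
For $k\ge1$ the class $\F_k$ contains exactly four, two, one or no solutions according as
$$
  \mu<2kC,\qquad 2kC\le\mu<M_k,\qquad \mu=M_k,\qquad \mu>M_k .
$$
\item[(ii)] There is exactly one solution of least energy. With $k\in\N_0$, it is
\begin{itemize}
\item[(a)] the segment from $A$ to $B$ if $\mu=0$,
\item[(b)] of type $(-\sigma,\sigma,k)$ if $2kC<\mu\le M_k$,
\item[(c)] the only solution of type $(\sigma,-\sigma,k)$ if $M_k<\mu<2(k+1)C$,
\item[(d)] the only solution of type $(\sigma,\sigma,k+1)$ if $\mu=2(k+1)C$.
\end{itemize}
\item[(iii)] A solution of type $(\sigma_1,\sigma_2,j)$ with $\sigma_1=-\sigma_2$ is axially symmetric. If $\sigma_1=\sigma_2$, then it is axially symmetric if and only if $\mu=2jC$, and pointwise symmetric if and only if $\kappa=0$.
\end{itemize}
\end{thm}

\begin{bem}\label{Bem}~
\begin{itemize}
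\item[(a)] Theorem~\ref{Thm} contains all assertions of \cite[Theorem~1]{Man}, apart from two that are false at the bifurcation values $\mu=2C,4C,\ldots$. (We refer to the arXiv version.) There, case (ii)(d) is included in (ii)(c), and solutions with $\sigma_1=\sigma_2$ are said never to be axially symmetric. However, for $d=1$ and $\kappa=2C$ the parameters $a=\sqrt2C$, $b=0$, $aL=T$ give an axially symmetric solution of type $(1,1,1)$. It has least energy, and no solution of type $(1,-1,0)$ exists. The same happens at every bifurcation value, as the proof will show.
\item[(b)] We have made two conventions of \cite{Man} explicit. The phase $b+aL$ is reduced modulo $T$, as in Proposition~1 of that paper. For $\kappa=0$ the types $(\pm1,\mp1,k)$ are counted in $\F_k$ and not again in $\F_{k+1}$, as in its bifurcation diagram.
\end{itemize}
\end{bem}

Mandel obtains the theorem from a solution formula for arbitrary end curvatures, which he derives by integrating the tangent vector with the help of elliptic and trigonometric identities. He then treats the types one at a time and proves a separate symmetry criterion. We need none of these steps. The solutions correspond to horizontal chords of one fixed periodic graph, and the energy increases with the length of the chord. The symmetric solutions of all types are then the points where one hyperbola meets a row of concave arches. Each arch is met at most twice, and the first intersection is the minimizer.

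The graph in question is the rectangular elastica of James Bernoulli and Euler, see \cite{Lev} for its history. That every non-straight Willmore curve is similar to one of its arcs is classical. Borb\'ely and Johnson \cite{BJ} use such arcs for interpolation problems, together with the fact that the energy of an arc is proportional to the increment of one coordinate. Miura \cite{Miu} uses the graph representation and scaling to solve a boundary value problem that arises from an obstacle problem. We apply this point of view to \eqref{Navier}. The scalar equations we arrive at are equivalent to those in \cite{Man}, where concavity is also used, in another variable, for the types $(-\sigma,\sigma,k)$. We use no result of these papers, and we do not treat the other boundary value problems solved in \cite{Man}.

Section~\ref{sec prelim} introduces the graph, and section~\ref{sec Navier} contains the proof of Theorem~\ref{Thm}.

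\section{Preliminaries}\label{sec prelim}

We take three standard facts for granted. First, a planar curve is determined by its curvature, as a function of arc length, up to a proper rigid motion. Second, it is a Willmore curve if and only if this function solves $2\hat\kappa''+\hat\kappa^3=0$, see \cite{Sin}. Third, $\cn$ is even, $\cn(0)=1$, $\cn'<0$ on $(0,T/2)$, and
\begin{equation}\label{cn}
  \cn(t+T/2)=-\cn(t),\qquad \cn''=-\cn^3,\qquad \cn^4+2(\cn')^2=1,
\end{equation}
see \cite[chapter~16]{AS}.

Thus $\kappa_{a,b}$ solves $2\hat\kappa''+\hat\kappa^3=0$. As $b$ runs through $[-T/2,T/2)$, its initial data $(y_0,y_1)=(\kappa_{a,b}(0),\kappa_{a,b}'(0))$ run exactly once through the oval $y_0^4+4y_1^2=4a^4$. These ovals partition $\R^2\setminus\{0\}$, so each nonzero solution has the form \eqref{kappa ab} for unique $a$ and $b$.

Now define
$$
  \Gamma(t):=(x(t),-\cn(t)),\qquad x(t):=\frac1{\sqrt2}\int_0^t\cn^2\qquad(t\in\R).
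$$
By \eqref{cn} we have $\|\Gamma'\|=1/\sqrt2$ and $\det(\Gamma',\Gamma'')=\cn\cdot(\cn^4+2(\cn')^2)/\sqrt2=\cn/\sqrt2$. Hence $\Gamma$ has curvature $2\cn$. The function $x$ is odd and strictly increasing, and the substitution $\tau=\cn$ gives
$$
  x(t)=\int_{\cn(t)}^1\frac{\tau^2}{\sqrt{1-\tau^4}}\,d\tau\qquad(0\le t\le T/2).
$$
In particular $x(T/2)=C/2$, and so $x(t+T/2)=x(t)+C/2$ for all $t$. Therefore $\Gamma$ is the graph of $-u$, where $u:=\cn\circ\,x^{-1}:\R\to[-1,1]$ is continuous and has the following properties.
\begin{itemize}
\item[(U1)] $u$ is even and $u(\xi+C/2)=-u(\xi)$. On $[0,C/2]$ it decreases strictly from $1$ to $-1$, with inverse $z\mapsto\int_z^1\tau^2(1-\tau^4)^{-1/2}\,d\tau$.
\item[(U2)] On $(-C/4,C/4)$ the function $u$ is positive, smooth and strictly concave.
\end{itemize}
Indeed, (U1) restates the above. In (U2), smoothness follows from $x'>0$ on $(-T/4,T/4)$, and concavity holds because the graph of $-u$ has curvature $2u>0$ there.

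\section{The Navier problem}\label{sec Navier}

\subsection{Solutions as horizontal chords}

For $w>0$ let $\Gamma_{p,w}$ be the arc of $\Gamma$ over $[p,p+w]$. We call $w$ its \emph{width}. Since $u$ is $C$-periodic, we regard $p$ as an element of $\R/C\Z$.

\begin{prop}\label{Prop}
The non-straight solutions of \eqref{Navier} correspond bijectively to the pairs $(p,w)$ with
\begin{equation}\label{chord}
  u(p)=u(p+w)=\frac{\kappa d}{2w}.
\end{equation}
The solution given by $(p,w)$ is similar to $\Gamma_{p,w}$ and has energy $2w^2/d$. Its type consists of the signs of $p$ and $p+w$, both reduced modulo $C$ to $[-C/2,C/2)$, and of $j=\lfloor w/C\rfloor$.
\end{prop}

\begin{proof}
Put $\lambda:=\sqrt2/a$. The curve $s\mapsto\lambda\Gamma(as+b)$, $0\le s\le L$, has unit speed and curvature $\kappa_{a,b}$. Hence, up to proper rigid motions, the non-straight Willmore curves are exactly the arcs $\lambda\Gamma_{p,w}$, each occurring once, where
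$$
  p=x(b),\qquad p+w=x(b+aL).
$$
The end curvatures of such an arc are $2u(p)/\lambda$ and $2u(p+w)/\lambda$. If they agree, then the chord is horizontal and has length $\lambda w$. In that case a proper rigid motion takes the end points to $A$ and $B$ if and only if $\lambda=d/w$, and this motion is unique. So the boundary conditions amount to \eqref{chord}. The energy is
$$
  \frac12\int_0^L\kappa_{a,b}^2=a\int_b^{b+aL}\cn^2=\sqrt2\,aw=\frac{2w^2}{d}.
$$
The claim about the type holds since $x$ is strictly increasing, $x(0)=0$ and $x(t+T/2)=x(t)+C/2$.
\end{proof}

By (U1), the equality $u(p)=u(p+w)$ holds if and only if $2p+w\in C\Z$ or $w\in C\Z$. We call a solution \emph{centred} if $2p+w\in C\Z$, and \emph{off-centre} otherwise.

\medskip

\noindent\emph{Off-centre solutions.} Here $w=kC$ with $k\ge1$, and $2p\notin C\Z$, which means $|u(p)|<1$. Equation \eqref{chord} becomes $u(p)=\kappa d/(2kC)$. Thus there are exactly two off-centre solutions of width $kC$ if $\mu<2kC$, and none otherwise. Their types are $(1,1,k)$ and $(-1,-1,k)$.

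\medskip

\noindent\emph{Centred solutions.} Write $w=kC+2r$ with $k\in\N_0$ and $-C/4<r\le C/4$, so that $|u(w/2)|=u(r)$. There are two centred arcs of width $w$, given by
$$
  (p,p+w)\equiv(-r,r)\qquad\text{and}\qquad (p,p+w)\equiv(C/2-r,\,C/2+r)\pmod C .
$$
They have $u(p)=u(r)$ and $u(p)=-u(r)$, respectively. So \eqref{chord} reduces to
\begin{equation}\label{h}
  h(w):=2w\,|u(w/2)|=\mu .
\end{equation}
If $\kappa\ne0$, each root gives exactly one solution, namely the first arc for $\kappa>0$ and the second for $\kappa<0$. A shift by $C/2$ reverses both signs in the type, so the type is
\begin{equation}\label{types}
  (\sigma,-\sigma,k-1)\ \text{ if }r<0,\qquad (\sigma,\sigma,k)\ \text{ if }r=0,\qquad (-\sigma,\sigma,k)\ \text{ if }r>0 .
\end{equation}
If $\kappa=0$, then $r=C/4$, and both arcs give solutions, of the types $(\mp1,\pm1,k)$.

\medskip

Comparing with the table in the introduction, we see that a non-straight solution lies in $\F_k$ if and only if its width lies in
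$$
  I_k:=\big((k-\tfrac12)C,\,(k+\tfrac12)C\big]\cap(0,\infty).
$$
The only straight solution is the segment, which occurs exactly for $\kappa=0$. In particular, the classes partition the set of solutions.

\subsection{Proof of Theorem~\ref{Thm} (i) -- Counting the solutions}

For $k\ge1$ both factors of $h$ increase on $[(k-\frac12)C,kC]$, so
\begin{equation}\label{monotone}
  h\text{ increases strictly from }0\text{ to }2kC\text{ on }[(k-\tfrac12)C,kC].
\end{equation}
On $[kC,(k+\frac12)C]$, where $k\ge0$, the substitution $z=u(r)$ turns $h$ into the function whose maximum defines $M_k$, by (U1). Hence $\max_{I_k}h=M_k$. Since $h(kC)=2kC$, $h'(kC)=2$ and $h(w)\le2w$, we get
$$
  2kC<M_k\le(2k+1)C,
$$
which proves the asserted order of the constants.

Let $\mu>0$. The roots of \eqref{h} are the zeros of
$$
  g(w):=|u(w/2)|-\frac{\mu}{2w},
$$
see figure~\ref{Fig}. By (U2), $g$ is strictly concave in the interior of $I_k$, and it is negative near both ends of $I_k$. So it has two, one or no zeros in $I_k$ according as its maximum there is positive, zero or negative. As $g$ has the same sign as $h-\mu$, the class $\F_k$ contains two, one or no centred solutions according as $\mu<M_k$, $\mu=M_k$ or $\mu>M_k$. This count is also correct for $\mu=0$, where the only root in $I_k$ is $(k+\frac12)C$ and gives two solutions.

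It remains to add the segment if $k=0$ and $\mu=0$, and the two off-centre solutions if $k\ge1$ and $\mu<2kC$. This yields (i). \qed

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=3,yscale=1.7]
  \draw[->] (0,0)--(3.7,0) node[right]{$w$};
  \draw[->] (0,0)--(0,1.6);
  \node[left] at (0,1) {$1$};
  \draw[thick] (0.5,0) arc[start angle=0,end angle=90,x radius=0.5,y radius=1];
  \foreach \e in {1.5,2.5,3.5}
    \draw[thick] (\e,0) arc[start angle=0,end angle=180,x radius=0.5,y radius=1];
  \draw[dashed] plot[domain=0.42:3.6,samples=80] (\x,{0.65/\x});
  \draw[dotted] (0.75,0.866)--(0.75,0) node[below]{$w_*$};
  \draw (1,0.04)--(1,-0.04) node[below]{$C$};
  \draw (2,0.04)--(2,-0.04) node[below]{$2C$};
  \draw (3,0.04)--(3,-0.04) node[below]{$3C$};
\end{tikzpicture}
\caption{Sketch of the arches $|u(w/2)|$ and the hyperbola $\mu/(2w)$ for $M_0<\mu<2C$.}
\label{Fig}
\end{figure}

\subsection{Proof of Theorem~\ref{Thm} (ii) -- The solution of least energy}

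For $\mu=0$ the segment is the only solution with zero energy. Let $\mu>0$. By Proposition~\ref{Prop} we have to minimize the width. The function $h$ is continuous and unbounded on $[0,\infty)$ with $h(0)=0$. So \eqref{h} has a smallest root $w_*$, and $h\le\mu$ on $[0,w_*]$. An off-centre solution has $h(w)=2w>\mu$ and hence $w>w_*$. The centred solution of width $w_*$ is therefore the unique minimizer, and we only need to locate $w_*$ and apply \eqref{types}.

Let $2kC<\mu\le M_k$. Then $h(w)\le2w<\mu$ on $[0,kC]$, while $h$ reaches $M_k$ in $I_k$. Thus $w_*\in I_k$ and $w_*>kC$, which gives (b).

Let $M_k<\mu\le2(k+1)C$. Then $h\le M_k<\mu$ on $[0,(k+\frac12)C]$. By \eqref{monotone} there is exactly one root in $((k+\frac12)C,(k+1)C]$, and this root is $w_*$. If $\mu<2(k+1)C$, it lies in the interior, which gives (c). If $\mu=2(k+1)C$, it equals $(k+1)C$ and there is no off-centre solution of this width, which gives (d). In this last case no solution has type $(\sigma,-\sigma,k)$. \qed

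\subsection{Proof of Theorem~\ref{Thm} (iii) -- Symmetry}

Both notions of symmetry are invariant under similarities, so let $\hat\gamma$ parametrize $\Gamma_{p,w}$ by arc length, and put $m:=p+w/2$.

For a centred solution we have $m\in\frac C2\Z$, so $u$ is even about $m$. The reflection in the vertical line through $(m,0)$ then maps the arc onto itself and exchanges its ends. This is axial symmetry with $P=\diag(1,-1)$.

Suppose that an off-centre solution is axially symmetric. By Definition~\ref{Def symmetry}, $P$ fixes the horizontal vector $\hat\gamma(L)-\hat\gamma(0)$ and maps $\hat\gamma'(L)$ to $\hat\gamma'(0)$. These two tangent vectors are equal because $w\in C\Z$. They are not horizontal because $|\cn(b)|=|u(p)|<1$ implies $\cn'(b)\ne0$. So $P$ is the identity, which contradicts $\det P=-1$.

Hence the axially symmetric non-straight solutions are exactly the centred ones. All solutions with $\sigma_1=-\sigma_2$ are centred. A solution of type $(\sigma_1,\sigma_1,j)$ has width $jC$ with $j\ge1$. It satisfies $\mu=h(jC)=2jC$ if it is centred, and $\mu<2jC$ if it is off-centre. This proves the claims about axial symmetry.

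Finally, pointwise symmetry implies $\hat\gamma'(0)=\hat\gamma'(L)$ and $\hat\gamma''(0)=-\hat\gamma''(L)$, so that $\kappa=-\kappa=0$. Conversely, if $\kappa=0$ and $w=jC$, then $u(m)=(-1)^ju(p)=0$. By (U1) the function $u$ is odd about each of its zeros. So the point reflection at $(m,0)$ maps the arc onto itself and exchanges its ends, which is pointwise symmetry. \qed

\end{document}
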